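# Barriers in Concurrent Separation Logic: From Soundness to Completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hobor and Gherghina proved their separation logic for Pthreads-style barriers sound when barrier preconditions are precise, and conjectured that a weaker "token" property would suffice. We prove the conjecture and then determine what the resulting logic can verify. For programs and postconditions that do not observe the allocator, a specification has a proof with token definitions if and only if it is valid and no barrier ever has more callers than its limit. One automaton state per barrier is enough, and no auxiliary variables or ghost commands are needed, because shares can encode the causal history of a run. With one shared assertion added to the consistency requirement, the same Hoare rules prove every valid specification of this kind. With precise definitions, the logic is incomplete already for two threads and one memory cell.

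## 1. Introduction

Threads that synchronize with barriers exchange memory in stages: a cell written by one thread in this stage may be read by all of them in the next. Hobor and Gherghina [HG12] describe these exchanges by attaching a finite automaton to each barrier. Each transition lists the resources that the threads surrender and receive. Their main theorem says that programs verified against such automata are safe and meet their postconditions, provided the automata satisfy certain consistency requirements.

Does every correct program have such a proof? There are reasons for doubt. The automaton is finite, although ownership may change in an arbitrarily complicated pattern. Its assertions cannot mention local variables, and no logical variable connects what a thread surrenders to what it receives. The classical completeness theorems for concurrency overcome such difficulties by recording history in auxiliary variables.

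Our key observation is that history can be recorded in the permissions themselves. The tree shares used in [HG12] contain infinitely many independent ways of splitting the full share. We assign a share to every barrier-free stretch of every run, so that two of these shares join only if the stretches are concurrent parts of the same run. The separating conjunction then forces the threads at a barrier to agree about the past. The resulting assertions are imprecise, so the open question in [HG12] about weakening precision turns out to decide whether the logic is complete.

**Contributions.**

1. We prove soundness without precision, as conjectured in [HG12, footnote 7 and §8.5] (§6).
2. We prove the converse. Token definitions verify exactly the valid specifications under which no barrier is oversubscribed (§7). This covers multiple barriers, changing sets of participants, allocation, deallocation, divergence and deadlock.
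3. We give a more liberal consistency requirement under which the logic is sound and complete for oversubscribed barriers too (§7.7).
4. We show that completeness fails if we keep precision, or if we omit any of three other ingredients (§8).

The exact statement, including the hypothesis on allocation, is Theorem 5.2.

**Relation to Previously Published Work.** The language, rules and barrier automata come from [HG12]. As there, assertions are arbitrary predicates on states, so completeness is relative to entailment, in the spirit of Cook [Coo78]. Our proofs are self-contained but not machine-checked. Other completeness results are discussed in §9.

## 2. Programs, Shares, and Assertions

### 2.1. Programs and their runs

Values are `TRUE`, `FALSE`, `DATA`$(n)$ and the addresses `ADDR`$(n)$, for $n\in\mathbb N$. Each thread has a private *store* $s$ over a fixed finite set of variables. Expressions are built from constants, variables and total operators. A guard holds when it evaluates to `TRUE`. The commands are

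`skip`, `x := e`, `x := [e]`, `[e] := e'`, `x := new e`, `free e`, `c; c'`, `if`, `while`, and `barrier b`.

A program is $c_1\|\cdots\|c_N$. Each barrier $b$ has a limit $n_b$ with $1\le n_b\le N$.

A *configuration* consists of a finite heap $h$ and, for each thread, a store $s_i$ and a list $k_i$ of remaining commands. It can take two kinds of step.

* In a *thread step*, one thread takes the usual small step for a command other than `barrier`. The command `new` may return any address outside $\mathrm{dom}\,h$.
* In a *release*, exactly $n_b$ threads whose next command is `barrier b` pass that command together. These threads form the *team*.

Every run of the usual counter-based barrier machine gives such a run. Conversely, that machine reproduces our runs if each team arrives just before its release.

A configuration has a *fault* if some thread is about to load, store or free outside $\mathrm{dom}\,h$. It has a *race* if two threads are about to load, store or free the same address, and they are not both loading. It is *crowded* if, for some $b$, more than $n_b$ threads have `barrier b` as their next command.

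A *specification* $(P,Q)$ is a pair of sets of machine states $\sigma=(h,s_1,\dots,s_N)$. There are countably many machine states. The specification is *valid* if no run from $P$ reaches a fault or a race, and every run from $P$ in which all threads finish ends in $Q$. It is *uncrowded* if no run from $P$ reaches a crowded configuration. This is automatic if each $b$ occurs in the code of at most $n_b$ threads, for example if every barrier waits for all threads.

The Hoare rule for `new` says nothing about which address is returned, so completeness needs a hypothesis. A map $\theta$ from addresses to addresses acts on values, fixing those that are not addresses.

**Definition 2.1.** A program with postcondition $Q$ is *address-blind* if it does not use `new`, or if both of the following hold.

1. Every operator $f$ satisfies $f(\theta v_1,\dots,\theta v_m)=\theta f(v_1,\dots,v_m)$ for every $\theta$.
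2. There is a finite set $A$ of addresses such that $\sigma\in Q$ implies $\theta\sigma\in Q$ whenever $\theta$ fixes $A$ pointwise and is injective on the domain of the heap of $\sigma$.

Condition 1 admits arithmetic on data and null tests, but not the comparison of two addresses. It implies that an operator returns no address other than its arguments. Condition 2 holds for $Q=\top$, and for postconditions built from $\mathsf{emp}$, points-to facts, equalities and facts about data using $*,\wedge,\vee,\exists$.

### 2.2. Shares

A tree share [DHA09] is a finite binary tree with Boolean leaves, up to unfolding of leaves. We identify it with the set of points of $\Omega=\{0,1\}^{\mathbb N}$ that lead to a true leaf. Thus shares are the subsets of $\Omega$ that depend on finitely many coordinates. The full share is $\Omega$, positive means nonempty, and join is disjoint union. A positive share can be split into any finite number of positive shares.

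A *die* is a function from $\Omega$ onto a finite set of outcomes that depends only on a finite block of coordinates. A *coin* is a die with two outcomes. We use countably many dice and give them disjoint blocks. Each set $\{d=o\}$ is then a share, and we have:

> **Independence.** A finite intersection of sets $\{d=o\}$ is nonempty unless it demands two different outcomes of the same die.

### 2.3. Assertions

A *resource* $r$ is a finite partial map from addresses and barriers to pairs of a positive share and a content. The content of a barrier is its automaton state. The join $r\oplus r'$ is defined when common entries have equal contents and disjoint shares, and it unites those shares. A finite join is defined exactly when its terms join pairwise.

An *assertion* is a set of pairs $(s,r)$. The connective $*$ splits the resource and keeps the store. The assertions $e\overset{\pi}{\mapsto}e'$ and $\mathsf{barrier}(b,\pi,q)$ describe one-entry resources, and we omit $\pi$ when it is full. The assertions $e\Downarrow v$ and $x=v$ include $\mathsf{emp}$.

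We also use a resource expression as an assertion. It holds of that resource alone, with any store, and is false if the expression is undefined.

## 3. Example

Let $a$ be a cell containing $0$, and let $b$ have limit $2$.

```
n := 1; m := 1;                        n := 1; m := 1;
while TRUE {                           while TRUE {
  if n = m then ([a] := 0; m := 2*m)     if n = m then m := 2*m
           else skip;                             else [a] := 0;
  barrier b; n := n+1 }                  barrier b; n := n+1 }
```

In round $n$, thread 1 needs the cell if $n$ is a power of two, and thread 2 needs it otherwise. The heap never changes, and a finite automaton cannot follow this pattern. Proposition 8.1 shows that the program has no proof with precise definitions.

Shares can follow the pattern. Take coins $\gamma_0,\gamma_1,\dots$ with outcomes $1,2$, and put $Z_i=\{\gamma_0=i\}$. Declare a second barrier $z$ that is *idle*, meaning that the program never calls it. Let $H_i(n)$ be $a\mapsto0$ if thread $i$ writes in round $n$, and $\mathsf{emp}$ otherwise. Thread $i$ surrenders $U_i$ and receives $V_i$:
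$$
\begin{aligned}
U_i&=\exists n.\ H_i(n)*\mathsf{barrier}(b,\{\gamma_n=i\},0)*\mathsf{barrier}(z,Z_i\cap\{\gamma_n=1\},0),\\
V_i&=\exists n.\ H_i(n+1)*\mathsf{barrier}(b,\{\gamma_{n+1}=i\},0)*\mathsf{barrier}(z,Z_i\cap\{\gamma_n=1\},0).
\end{aligned}
$$
Here $n\ge1$. The shares $\{\gamma_n=1\}$ and $\{\gamma_{n'}=2\}$ join only when $n=n'$. Hence the threads agree on the round, and $U_1*U_2=V_1*V_2$.

During the call in round $n$, thread $i$ frames off the share $Z_i\cap\{\gamma_n=2\}$ of $z$. This share joins with just one disjunct of $V_i$, so the thread learns that it has received $H_i(n+1)$.

## 4. Barrier Definitions and Three Consistency Requirements

A *move* is a pair $(U,V)$ of store-independent assertions, called its precondition and postcondition. A *definition* of $b$ is a finite automaton with initial state $0$, each of whose transitions carries $n_b$ moves. A transition from $q$ to $q'$ must satisfy:

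* **(D1)** Each precondition includes a positive share of $b$ in state $q$.
* **(D2)** For some assertion $F$,
$$U_1*\dots*U_{n_b}=F*\mathsf{barrier}(b,\Omega,q),\qquad V_1*\dots*V_{n_b}=F*\mathsf{barrier}(b,\Omega,q').$$

The definitions of [HG12], which we call *precise definitions*, meet two further requirements. Each precondition holds of at most one part of any resource. Also, preconditions $U,U'$ of different transitions out of the same state are *mutually exclusive*: $(\top*U)\wedge(\top*U')=\bot$.

A *token definition* replaces these two requirements by one:

* **(D3)** $U*U'=\bot$ for all preconditions $U,U'$ of $b$, unless they belong to different moves of the same transition.

For a single move, (D3) is the token property $U*U=\bot$ proposed in [HG12]. For different transitions it is weaker than mutual exclusion. Soundness for token definitions therefore implies the conjecture. If $b$ has only one transition, (D3) is exactly the conjectured requirement.

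Our third requirement needs no automaton. An *environment* $\Gamma$ gives a finite set of moves to each of finitely many barriers, including all those of the program. It also gives one store-independent assertion $I$, the *pool*. It is *balanced* if, for every $b$ and every list of $n_b$ moves of $b$, repetitions allowed,
$$I*U_1*\dots*U_{n_b}\ \Rrightarrow\ I*V_1*\dots*V_{n_b}.\tag{1}$$
This means that each resource satisfying the left side satisfies the right side, possibly after a change to the state of $b$. The change is allowed only if the resource holds the full share of $b$. We regard a list of definitions as an environment with $I=\mathsf{emp}$.

**Lemma 4.1.** Precise definitions are token definitions, and a list of token definitions is balanced.

*Proof.* If $u$ and $u'$ join and both satisfy a precise $U$, then $u=u'$. By (D1), $u$ does not join with itself, so $U*U=\bot$. Preconditions from different states do not join, again by (D1). For different transitions out of the same state, use $U*U'\subseteq(\top*U)\wedge(\top*U')$.

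If $n_b$ preconditions of a token definition hold of joinable resources, then by (D3) they belong to all the different moves of one transition. Now (D2) gives (1). ∎

## 5. Hoare Logic

The judgment $\Gamma\vdash\{R\}\,c\,\{R'\}$ has the usual rules Skip, Sequence, If, While, Consequence and Frame. Guards are attached with $\wedge$, and a frame may not depend on variables that $c$ assigns. The axioms are those of [HG12]:
$$
\begin{array}{c}
\{e\Downarrow v\}\ x:=e\ \{x=v\}\qquad
\{e\mapsto\_\}\ [e]:=e'\ \{e\mapsto e'\}\\[3pt]
\{e\overset\pi\mapsto e'*e\Downarrow v*e'\Downarrow v'\}\ x:=[e]\ \{v\overset\pi\mapsto v'*x=v'\}\\[3pt]
\{e\Downarrow v\}\ x:=\mathtt{new}\ e\ \{x\mapsto v\}\qquad
\{e\mapsto e'\}\ \mathtt{free}\ e\ \{\mathsf{emp}\}\\[3pt]
\{U\}\ \mathtt{barrier}\ b\ \{V\}\quad\text{for each move }(U,V)\text{ of }b.
\end{array}
$$
We also include the standard rule Exists: from $\{R_j\}\,c\,\{R'\}$ for all $j$, infer $\{\exists j.R_j\}\,c\,\{R'\}$. It is not displayed in [HG12], but it is needed to apply these axioms when the value $v$ is unknown. As in [HG12], there is no conjunction rule.

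A resource is *full over* $h$ if it consists of the cells of $h$ and the barriers of $\Gamma$, all with share $\Omega$.

**Definition 5.1.** $(P,Q)$ is *provable with* $\Gamma$ if there are derivations $\Gamma\vdash\{P_i\}\,c_i\,\{Q_i\}$ such that:

* **(Init)** For each $(h,\vec s)\in P$, the full resource over $h$ with all barriers in state $0$ splits as $r_0\oplus\dots\oplus r_N$, with $r_0\models I$ and $(s_i,r_i)\in P_i$.
* **(Fin)** If $r_0\oplus\dots\oplus r_N$ is full over $h$, with $r_0\models I$ and $(s_i,r_i)\in Q_i$, then $(h,\vec s)\in Q$.

**Theorem 5.2.**

1. A specification provable with a balanced environment is valid. If it is provable with token definitions, it is also uncrowded.

For an address-blind program and postcondition, both converses hold:

2. $(P,Q)$ is provable with token definitions if and only if it is valid and uncrowded.
3. $(P,Q)$ is provable with a balanced environment if and only if it is valid.

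In parts 2 and 3 the program is unchanged, and $\Gamma$ declares one idle barrier. In part 2 every automaton can have one state, and a barrier $b$ that occurs in at most $n_b$ threads needs only one transition.

## 6. Semantic Model and Soundness

**Local semantics.** A *local configuration* is a triple $(s,r,k)$. A *local step* is a thread step performed on the cells of $r$. A load requires a positive share, and a store or free requires the full share. The command `new` adds any address outside $\mathrm{dom}\,r$, with the full share.

A set $X$ of local configurations is *$R$-closed* if each $(s,r,k)\in X$ satisfies:

* **(C1)** If $k$ is empty, then $(s,r)\in R$.
* **(C2)** If $k=\mathtt{barrier}\ b\cdot k'$, then there are a move $(U,V)$ of $b$ and a splitting $r=u\oplus f$ with $u\models U$, such that $(s,u'\oplus f,k')\in X$ for every $u'\models V$ that joins with $f$.
* **(C3)** Otherwise the next command has the share it requires, and all local successors lie in $X$.

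Unions of $R$-closed sets are $R$-closed, so there is a largest one, $\mathsf{Safe}(R)$. Put
$$\mathsf{wp}(k,R)=\{(s,r):(s,r,k)\in\mathsf{Safe}(R)\}.$$
This is monotone in $R$.

**Lemma 6.1.** $\Gamma\vdash\{R'\}\,c\,\{R\}$ if and only if $R'\subseteq\mathsf{wp}(c,R)$.

*Proof.* We first establish three facts.

(a) $\mathsf{wp}(kk',R)=\mathsf{wp}(k,\mathsf{wp}(k',R))$. For one inclusion, the set $\{(s,r,k):(s,r,kk')\in\mathsf{Safe}(R)\}$ is $\mathsf{wp}(k',R)$-closed. For the other, the following set is $R$-closed:
$$\mathsf{Safe}(R)\cup\{(s,r,kk'):(s,r,k)\in\mathsf{Safe}(\mathsf{wp}(k',R))\}.$$

(b) $\mathsf{wp}(c,R)*F\subseteq\mathsf{wp}(c,R*F)$ if $c$ assigns no variable on which $F$ depends. Consider all $(s,r\oplus r',k)$ such that $(s,r,k)\in\mathsf{Safe}(R)$, $(s,r')\in F$, and $k$ assigns no such variable. This set is $(R*F)$-closed. Indeed, a cell fully owned by $r$ is absent from $r'$, an address fresh for $r\oplus r'$ is fresh for $r$, and in (C2) we add $r'$ to $f$.

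(c) For $\ell=\mathtt{while}\ e\ \{c\}$, the set $\mathsf{wp}(\ell,R)$ is the largest $J$ with $J\wedge e\subseteq\mathsf{wp}(c,J)$ and $J\wedge\neg e\subseteq R$. It has these properties by (a). For any such $J$, the set
$$\mathsf{Safe}(R)\cup\{(s,r,k\cdot\ell):(s,r,k)\in\mathsf{Safe}(J)\}$$
is $R$-closed, so $J\subseteq\mathsf{wp}(\ell,R)$.

"Only if" follows by induction on derivations. Facts (a), (b) and (c) handle Sequence, Frame and While. The other rules follow directly from (C1)–(C3), with $f$ empty for the barrier axiom.

For "if", we derive $\{\mathsf{wp}(c,R)\}\,c\,\{R\}$ by induction on $c$. Sequences use (a), loops use (c), and conditionals and `skip` are immediate.

For the remaining commands, Exists reduces the task to a single pair $(s,r)\in\mathsf{wp}(c,R)$. Split off the part of $r$ that the axiom uses: nothing, one cell as provided by (C3), or $u$ as provided by (C2). Let $F$ fix the rest of $r$ and the variables that $c$ does not assign. Framing the axiom with $F$ gives a postcondition consisting of exactly the successors listed in (C2) or (C3). These lie in $R$ by (C1). ∎

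**Proof of Theorem 5.2(1).** A *cover* of a configuration is a splitting $r_0\oplus\dots\oplus r_N$ of a full resource over its heap, with $r_0\models I$ and $(s_i,r_i)\in\mathsf{wp}(k_i,Q_i)$. Initial configurations have covers, by (Init) and Lemma 6.1. We show that every step preserves the existence of a cover.

A step of thread $i$ is matched by a local step, by (C3). It modifies only a cell that $r_i$ owns fully, or adds a globally fresh cell. So we obtain a cover by changing $r_i$ alone.

At a release with team $S$, (C2) gives moves and splittings $r_i=u_i\oplus f_i$ for $i\in S$. Apply (1) to $r_0\oplus\bigoplus_{i\in S}u_i$, obtaining $r_0'\models I$ and $u_i'\models V_i$. If the state of $b$ changes, no other resource mentions $b$. Hence $r'_0$, the resources $u_i'\oplus f_i$, and the unchanged resources outside $S$ form a cover.

A covered configuration has no fault, by (C3). It has no race, since a full share does not join with a positive one. If all threads have finished, (C1) and (Fin) give $Q$.

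Finally, in a crowded configuration (C2) would give $n_b+1$ joinable resources satisfying preconditions of $b$. For token definitions these would belong to $n_b+1$ different moves of one transition, which is impossible. ∎

## 7. Completeness

Fix a valid specification $(P,Q)$, with the program and $Q$ address-blind. Sections 7.1 and 7.2 serve both converses. Sections 7.3–7.6 prove part 2 of the theorem, and §7.7 proves part 3.

### 7.1. Segments and episodes

For each $\sigma\in P$, choose distinct addresses $\alpha(i,m)$, called *names*, that do not occur in $\sigma$, the program or $A$. A run from $\sigma$ is *canonical* if the $m$th allocation of thread $i$ returns $\alpha(i,m)$. If the program has no `new`, we use no names. The *control* of a thread consists of its store, its remaining commands and its number of allocations so far.

Let $G$ be reached by a canonical run. The *segment* of thread $i$ at $G$ is its canonical run, alone, until it finishes or reaches a barrier call. A segment may be empty or infinite. It *accesses* the addresses that it loads, stores, allocates or frees, and it *writes* those that it stores, allocates or frees.

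**Lemma 7.1.** No address written by one segment at $G$ is accessed by another.

*Proof.* An address allocated by one segment is absent from the heap of $G$ and is not allocated by another. An access to it by another segment would therefore be a fault.

For any other conflict, choose conflicting steps of the two segments, the $p$th and the $q$th, with $p+q$ least. The first $p-1$ steps of one and the first $q-1$ steps of the other do not affect each other. Running them in turn reaches a race. ∎

Thus running some of the segments at $G$ leaves the other segments, and the cells they access, unchanged.

An *episode* of $b$ chooses $n_b$ threads whose segments end at `barrier b`, runs these segments, and releases the threads. The chosen segments are its *members*. A *checkpoint* is a configuration reached from $\sigma$ by episodes, and its $N$ segments are *current*.

By Lemma 7.1, a segment stays current until an episode consumes it. Also, two consecutive episodes with disjoint teams can be swapped without changing any segment or the resulting checkpoint.

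### 7.2. Placements and receipts

Let $z$ be an idle barrier with one state and no moves. Write $z\langle\pi\rangle$ for the resource consisting of the share $\pi$ of $z$. Use a die to partition $\Omega$ into $Z_0,\dots,Z_N$.

A *placement* $\theta$ is a finite map from names to addresses, extended by the identity. It need not be injective. Define $\theta r$ by applying $\theta$ to the address and content of each cell of $r$ and joining the resulting entries. This may be undefined. Regrouping the entries shows that
$$\theta(r\oplus r')=\theta r\oplus\theta r'\tag{2}$$
whenever $r\oplus r'$ is defined, each side of (2) being defined if the other is.

Let $t$ be a segment that starts with store $s$ and commands $k$. A resource $r$ not mentioning $z$ *supports* $t$ if $t$ can be replayed by local steps from $(s,r,k)$. If $t$ is finite, write $(s^+,r^+,k^+)$ for the end of the replay.

**Lemma 7.2.** Suppose that $r$ supports $t$, that $\theta r$ is defined, and that the names allocated by $t$ occur in none of $s$, $r$ and $\mathrm{dom}\,\theta$. Then local steps from $(\theta s,\ \theta r\oplus z\langle\pi\rangle,\ k)$ never lack a share. If they finish or reach a barrier call, then $t$ is finite and they do so in
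$$(\theta^+s^+,\ \theta^+r^+\oplus z\langle\pi\rangle,\ k^+),$$
where $\theta^+$ extends $\theta$ to the names allocated by $t$.

*Proof.* We show by induction that the local run is the image of the replay under a growing placement. Placements fix the program's constants and commute with its operators, so expression values correspond and guards agree. A load finds the image of the cell that the replay loads.

Suppose the replay stores to or frees $a$. It owns $a$ fully, and the image of its resource is defined, so no other cell has the same image as $a$. Hence the update commutes with the placement.

If the replay allocates a name, that name has not occurred so far. Map it to the address that the local step chose. ∎

The next device links the precondition of a move to its postcondition. Let $(U_\iota,V_\iota)$ be a countable family of moves that own no part of $z$ outside $Z_0$. Take a coin $\beta_\iota$ with outcomes $0,1$ for each index. The *packed move* of the family for thread $i$ is
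$$U=\exists\iota.\ U_\iota*z\langle Z_i\cap\{\beta_\iota=1\}\rangle,\qquad V=\exists\iota.\ V_\iota*z\langle Z_i\cap\{\beta_\iota=1\}\rangle .$$
We call the added share the *receipt* for $\iota$.

**Lemma 7.3.** If $u\models U_\iota$, then $u\oplus z\langle Z_i\rangle$ splits into a part satisfying $U$ and a part $f$ with $V*f\subseteq V_\iota*z\langle Z_i\rangle$.

*Proof.* Take $f=z\langle Z_i\cap\{\beta_\iota=0\}\rangle$. By independence, $f$ overlaps the receipt for every other index. ∎

### 7.3. The causal graph

Until §7.7, assume that $(P,Q)$ is uncrowded. Then at each checkpoint at most $n_b$ segments end at $b$. So the enabled episodes have disjoint teams, and each stays enabled until it is taken. For every $\sigma\in P$, fix a finite or infinite sequence of episodes from $\sigma$ in which every enabled episode is eventually taken.

The *causal graph* of $\sigma$ has as vertices a root and the episodes of this sequence. Its edges are the occurrences of segments. A segment leaves the vertex that started it and enters the episode that consumes it, if there is one. Graphs for different $\sigma$ are regarded as disjoint.

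Order the vertices and segments by reachability. Each element has finitely many elements below it. The segments current at a checkpoint of the sequence are pairwise incomparable.

A segment is *stalled* if it ends at a barrier and is never consumed. A *group* of $b$ is either the set of members of an episode of $b$, or the set of all segments stalled at $b$ in one graph. A stalled group has fewer than $n_b$ elements, since otherwise an episode would stay enabled forever.

**Lemma 7.4.** In each causal graph:

1. Two segments are comparable if one writes an address that the other accesses.
2. A segment that ends at $b$ is comparable with every episode of $b$. The episodes of $b$ form a chain.
3. Incomparable segments that end at $b$ belong to the same group.

*Proof.* We first show that finitely many pairwise incomparable segments are all current at some checkpoint. Let $D$ be the finite set of episodes below at least one of them. If an episode outside $D$ immediately precedes one in $D$, their teams are disjoint, because $D$ is downward closed. By swapping such pairs we can perform $D$ first. At that point each of the given segments has started, and none has been consumed.

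Part 1 now follows from Lemma 7.1.

For part 2, let $t$ end at $b$, and let $E$ be an episode of $b$ of which $t$ is not a member. Then $t$ is comparable with some member $t'$ of $E$. Otherwise $n_b+1$ segments ending at $b$ would be current together, and running them would crowd $b$. If $t<t'$ then $t<E$, and if $t'<t$ then $E<t$. Applying this to a member of another episode of $b$ shows that the two episodes are comparable.

For part 3, let $t,t'$ lie in different groups. One of them, say $t$, is a member of an episode $E$. If $E<t'$, then $t<t'$. Otherwise $t'<E$, so $t'$ is a member of an episode $E'<E$. Then $t<E'$ is impossible, so part 2 gives $E'<t$, and hence $t'<t$. ∎

### 7.4. Routing the shares

**Lemma 7.5.** Let $x$ be an address or a barrier of the program. In each causal graph we can assign shares $\lambda_x(t)$ to the segments so that:

1. At each checkpoint of the sequence, the shares of the current segments are disjoint and have union $\Omega$.
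2. If $x$ is an address, $\lambda_x(t)$ is positive when $t$ accesses $x$, and full when $t$ writes $x$.
3. If $x$ is a barrier, $\lambda_x(t)$ is positive when $t$ ends at $x$. The members of each episode of $x$ together hold $\Omega$.

*Proof.* Let $W$ be the set of segments that write $x$ or, for a barrier, the set of episodes of $x$. By Lemma 7.4, $W$ is a chain. Let $C$ consist of the vertices and segments that are comparable with every element of $W$. It contains the root and, by Lemma 7.4, every segment that accesses $x$ or ends at $x$. If a segment lies in $C$, so do its endpoints.

Every vertex $E\in C$ has an outgoing segment in $C$. If some element of $W$ lies strictly above $E$, take the first segment of a path to the least such element. Otherwise take any outgoing segment. Symmetrically, every episode in $C$ has an incoming segment in $C$, found by using the greatest element of $W$ strictly below it, if there is one.

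Give $\emptyset$ to the segments outside $C$, and give $\Omega$ to the root. In the order of the sequence, let each vertex in $C$ split all that it receives into positive shares, one for each outgoing segment in $C$. By induction, part 1 holds and every segment in $C$ has a positive share.

While a segment in $W$ is current, the other current segments are incomparable with it, so they hold $\emptyset$. Just before an episode in $W$, the current segments that are not its members are incomparable with it, so they too hold $\emptyset$. Parts 2 and 3 follow. ∎

Let $t$ be current at a checkpoint of the sequence with heap $h$. Define $r(t)$ to hold the share $\lambda_a(t)$ of each cell $a$ of $h$, and the share $\lambda_b(t)$ of each program barrier $b$ in state $0$. Entries with empty shares are omitted.

This does not depend on the checkpoint, because no other current segment writes $a$ when $\lambda_a(t)\ne\emptyset$. By Lemma 7.5, $r(t)$ supports $t$. Write $(s(t),r(t),k(t))$ and $(s^+(t),r^+(t),k^+(t))$ for the two ends of the replay.

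At every episode $E$ we have
$$\bigoplus_{t\text{ enters }E}r^+(t)=\bigoplus_{t\text{ leaves }E}r(t).\tag{3}$$
Indeed, both sides take their cells and contents from the heap just after $E$, and their shares agree by Lemma 7.5(1).

For a vertex or segment $y$, let $D(y)$ be the finite set of names allocated by segments strictly below $y$. For a finite segment $t$, let $D^+(t)$ be $D(t)$ together with the names that $t$ allocates. Thus $D(E)$ is the union of $D^+(t)$ over the members of $E$, and it equals $D(t')$ for each $t'$ leaving $E$.

By induction along the sequence, using (3), the names in $s(t)$ and $r(t)$ lie in $D(t)$. Likewise the names in $s^+(t)$ and $r^+(t)$ lie in $D^+(t)$.

### 7.5. Encoding causality in shares

For every vertex $E$ of every causal graph, and every placement $\theta$ with domain $D(E)$, take a die $d_{E,\theta}$ whose outcomes are the segments leaving $E$. There are countably many such dice.

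For a segment $t$ and a placement $\theta$ of $D(t)$, define the share
$$\mu(t,\theta)=\bigcup\ \bigcap_{j=0}^{m}\ \{d_{E_j,\ \theta|D(E_j)}=t_j\}.$$
The union is over the finitely many paths $E_0,t_0,\dots,E_m,t_m=t$ from the root. In other words, a point of $\Omega$ steers a walk from the root, and $\mu(t,\theta)$ is the set of points whose walk uses $t$.

**Lemma 7.6.**

1. The shares $\mu$ of the segments leaving a root partition $\Omega$. For an episode $E$ and a placement of $D(E)$, the shares of the incoming segments are disjoint, those of the outgoing segments are disjoint, and the two unions are equal.
2. If $\mu(t,\theta)\cap\mu(t',\theta')=\emptyset$, then $t$ and $t'$ are incomparable segments of the same graph, and $\theta,\theta'$ agree on $D(t)\cap D(t')$.

*Proof.* For part 1, the walk is deterministic. If it visits an episode, it enters by exactly one segment and leaves by exactly one. It leaves the root by exactly one segment.

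For part 2, suppose the conclusion fails. We find paths to $t$ and $t'$ whose demands on the dice are consistent. By independence, the two shares then meet.

* If the graphs differ, any two paths use different dice.
* Suppose $\theta$ and $\theta'$ disagree on a common name. Let $E$ be the episode consuming the segment that allocates this name, so $E<t$ and $E<t'$. Take one path from the root to $E$, and continue it to $t$ and to $t'$. Before $E$, the two paths demand the same outcomes. From $E$ on they use different dice, because the restricted placements differ.
* Otherwise the placements agree and the segments are comparable, say $t\le t'$. Take a path to $t'$ through $t$, together with its prefix ending in $t$. ∎

### 7.6. Constructing the proof

For a placement $\theta$ of $D(t)$ and, when $t$ is finite, a placement $\theta^+$ of $D^+(t)$, put
$$
\begin{aligned}
\mathsf{start}(t,\theta)&=\theta r(t)\oplus z\langle Z_0\cap\mu(t,\theta)\rangle,\\
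\mathsf{end}(t,\theta^+)&=\theta^+r^+(t)\oplus z\langle Z_0\cap\mu(t,\theta^+|D(t))\rangle .
\end{aligned}
$$
The die defining $Z_0$ is independent of the dice in §7.5. So Lemma 7.6(2) gives:

> **Agreement.** If two start resources, or two end resources, join, then their segments are incomparable in the same graph and their placements are compatible.

For end resources we also use that a name allocated by $t$ is not in $D^+(t')$ when $t$ and $t'$ are incomparable.

**The definitions.** For each program barrier $b$, choose a set $K_b$ of at least $n_b$ threads that contains all threads whose code mentions $b$. Give $b$ the single state $0$ and one transition for each $n_b$-element set $S\subseteq K_b$. If $b$ occurs in at most $n_b$ threads, take $|K_b|=n_b$, so that there is one transition.

The group of an episode already has a team. Assign to each stalled group any such $S$ that contains its threads.

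Transition $S$ has one move for each $i\in S$, namely the packed move for thread $i$ of the following family. An index is a pair $\iota=(t,\theta^+)$. Here $t$ is a segment of thread $i$, in any graph, that lies in a group of $b$ with team $S$, and $\theta^+$ is a placement of $D^+(t)$. Let
$$U_\iota=\mathsf{end}(t,\theta^+).$$
If $t$ is stalled, let $V_\iota=\bot$. If $t$ enters $E$ and $t'$ is the next segment of thread $i$, let
$$V_\iota=\exists\theta\supseteq\theta^+\text{ with domain }D(E).\ \ \mathsf{start}(t',\theta).$$

**Consistency.** (D1) holds by Lemma 7.5(3).

For (D3), suppose that disjuncts of two preconditions of $b$ join. By Agreement their segments are incomparable, so they belong to different threads. By Lemma 7.4(3) they lie in one group, so they have the same team. Hence the preconditions belong to different moves of one transition.

For (D2), consider a joinable choice of one disjunct from each precondition of $S$. The $n_b$ segments lie in one group. This group is too large to be stalled, so they are the members of an episode $E$ with team $S$. Their placements combine into a placement $\theta$ of $D(E)$. The star of the preconditions is therefore the disjunction, over all such pairs $(E,\theta)$, of
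$$\bigoplus_{t\text{ enters }E}\mathsf{end}(t,\theta|D^+(t))\ \oplus\ \rho(E,\theta),\tag{4}$$
where $\rho(E,\theta)$ joins the receipts for the indices $(t,\theta|D^+(t))$.

Now consider a joinable choice from the postconditions. For each $i\in S$ it contains a resource $\mathsf{start}(t_i',\theta_i)$, where $t'_i$ leaves an episode $E_i$ of $b$ with team $S$. By Agreement these episodes lie in one graph, where they form a chain.

If $E_i<E_j$, then thread $i$ takes part in $E_j$, so $t_i'<E_j<t_j'$. This contradicts Agreement. Thus all the $E_i$ are one episode $E$, and by Agreement all the $\theta_i$ are one placement $\theta$. The star of the postconditions is therefore the disjunction, over the same pairs $(E,\theta)$, of
$$\bigoplus_{t'\text{ leaves }E}\mathsf{start}(t',\theta)\ \oplus\ \rho(E,\theta).\tag{5}$$

By (2), (3) and Lemma 7.6(1), the expressions (4) and (5) are equal or both undefined. By Lemma 7.5(3) they contain the full share of $b$ in state $0$. Removing that entry gives the assertion $F$ of (D2).

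**The threads.** An *entry point* of thread $i$ is a defined triple
$$\big(\theta s(t),\ \mathsf{start}(t,\theta)\oplus z\langle Z_i\rangle,\ k(t)\big),$$
where $t$ is a segment of thread $i$. Let $P_i$ consist of the stores and resources of the entry points whose segment leaves a root. Let $Q_i$ consist of the defined pairs
$$\big(\theta^+s^+(t),\ \mathsf{end}(t,\theta^+)\oplus z\langle Z_i\rangle\big)$$
for which thread $i$ finishes in $t$.

Let $X_i$ be the set of local configurations reachable from entry points by local steps. Lemma 7.2 gives (C1) and (C3) for $X_i$. It also shows that the resource at a barrier call has the form $\mathsf{end}(t,\theta^+)\oplus z\langle Z_i\rangle$.

At such a call, apply Lemma 7.3 with $\iota=(t,\theta^+)$. If $t$ is stalled, no resource can be returned. Otherwise the resource after the call is $\mathsf{start}(t',\theta)\oplus z\langle Z_i\rangle$ for some $\theta\supseteq\theta^+$. The store is $\theta^+s^+(t)=\theta s(t')$, so this is again an entry point. Hence (C2) holds and $X_i$ is $Q_i$-closed. Lemma 6.1 gives $\Gamma\vdash\{P_i\}\,c_i\,\{Q_i\}$.

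**The whole program.** (Init) follows from Lemmas 7.5(1) and 7.6(1).

For (Fin), take elements of $Q_1,\dots,Q_N$ whose resources join to a full resource over $h$. By Agreement, their segments $t_1,\dots,t_N$ lie in one graph, and their placements combine into one placement $\theta$. Every thread finishes in its segment, so the sequence of episodes is finite and the $t_i$ are current at its last checkpoint.

Running them gives a final state $\sigma'$, which lies in $Q$ by validity. The join of the $r^+(t_i)$ holds exactly the cells of $\sigma'$, all with the full share. Its image under $\theta$ is defined, by (2), so $\theta$ is injective on those cells. Hence $(h,\vec s)=\theta\sigma'$, which lies in $Q$ by Definition 2.1.

This proves Theorem 5.2(2). ∎

### 7.7. Crowded barriers

We now drop the assumption that $(P,Q)$ is uncrowded. The teams may then depend on the schedule, so we cannot route shares in advance. Instead, each thread holds what its current segment needs, and the pool holds the rest.

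For any checkpoint $G$, define $r_i(G)$ as follows. It holds the full share of each cell of $G$ that the segment of thread $i$ writes, and the share $Z_i$ of each other cell of $G$ that the segment accesses. This resource supports the segment. By Lemma 7.1 the $r_i(G)$ join. Let $r_0(G)$ hold all remaining shares of the cells, and all the program barriers in state $0$.

A *situation* is a triple $\xi=(\sigma,G,\theta)$, where $G$ is a checkpoint from $\sigma\in P$ and $\theta$ places the names allocated so far. The *ticket* $\tau_i(\xi)$ records:

* $\sigma$, $i$ and the control of thread $i$;
* the resource $r_i(G)$;
* the restriction of $\theta$ to the names in that resource or in the thread's store.

A ticket $\tau$ determines its segment. Write $s_\tau,k_\tau,r_\tau,\theta_\tau$ for its components, and $s^+_\tau,r^+_\tau,k^+_\tau$ for the end of its replay.

Use a die to partition $Z_0$ into $Y_1,\dots,Y_N$. Take a coin $\gamma_\tau$ with outcomes $0,1$ for each of the countably many tickets. For a ticket of thread $i$, put $y_j(\tau)=z\langle Y_i\cap\{\gamma_\tau=j\}\rangle$. The pool is
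$$I=\exists\xi=(\sigma,G,\theta).\ \ \theta r_0(G)\oplus\bigoplus_{i=1}^N y_0(\tau_i(\xi)).$$
By independence, $y_1(\tau)$ joins with the disjunct for $\xi$ only if $\tau$ is one of the tickets $\tau_i(\xi)$.

Barrier $b$ has one packed move for each thread $i$. An index is a pair $\iota=(\tau,\theta^+)$. Here $\tau$ is a ticket of thread $i$ with $k^+_\tau=\mathtt{barrier}\ b\cdot k'$, and $\theta^+$ extends $\theta_\tau$ to the names that its segment allocates. Put
$$U_\iota=\theta^+r^+_\tau\oplus y_1(\tau),\qquad V_\iota=\exists\tau'.\ \theta_{\tau'}r_{\tau'}\oplus y_1(\tau'),$$
where $\tau'$ ranges over the tickets of thread $i$ with $k_{\tau'}=k'$ and $\theta_{\tau'}s_{\tau'}=\theta^+s^+_\tau$.

**Balance.** Take a resource satisfying the left side of (1), with pool situation $\xi=(\sigma,G,\theta)$. Each precondition contributes a disjunct whose ticket is some $\tau_i(\xi)$. No thread occurs twice, since $y_1(\tau_i(\xi))$ does not join with itself. So the threads form a team $S$ for an episode from $G$ to some checkpoint $G'$.

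Their placements extend $\theta$ on disjoint sets of new names, giving a situation $\xi'=(\sigma,G',\theta')$. By Lemma 7.1, the resources and tickets of the threads outside $S$ are the same in $\xi$ and $\xi'$. Moreover,
$$r_0(G)\oplus\bigoplus_{i\in S}r^+_{\tau_i(\xi)}=r_0(G')\oplus\bigoplus_{i\in S}r_i(G'),$$
because each side is the complement of the resources of the threads outside $S$, within the cells and program barriers of $G'$.

Apply $\theta'$ to this equation, using (2). For $i\in S$ the resource contains all of $z\langle Y_i\rangle$, which we split anew as $y_0(\tau_i(\xi'))\oplus y_1(\tau_i(\xi'))$. Return each receipt unchanged. The same resource now satisfies the right side of (1).

**The threads and the whole program.** The entry points of thread $i$ are the defined triples
$$\big(\theta_\tau s_\tau,\ \theta_\tau r_\tau\oplus y_1(\tau)\oplus z\langle Z_i\rangle,\ k_\tau\big)$$
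for its tickets $\tau$. Take $P_i$ from the entry points of initial situations. Let $Q_i$ consist of the defined pairs $(\theta^+s^+_\tau,\ \theta^+r^+_\tau\oplus y_1(\tau)\oplus z\langle Z_i\rangle)$ with $k^+_\tau$ empty, where $\theta^+$ extends $\theta_\tau$ as above.

By Lemmas 7.2 and 7.3, the configurations reachable from entry points by local steps form a $Q_i$-closed set. Lemma 6.1 supplies the derivations. (Init) is immediate.

In (Fin), the tickets of all $N$ threads must be those of the pool's situation $(\sigma,G,\theta)$. Running the $N$ segments from $G$ gives a final state $\sigma'\in Q$. The placements combine into one placement $\theta'$. As in §7.6, $\theta'$ is injective on the cells of $\sigma'$, and $(h,\vec s)=\theta'\sigma'\in Q$.

This proves Theorem 5.2(3). ∎

## 8. Limitations and Future Work

We show that four natural strengthenings of Theorem 5.2 are false. In each example $Q=\top$, and the argument follows the covers constructed in §6.

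**Proposition 8.1 (precision).** The program of §3 is valid and uncrowded. It has no proof with precise definitions, whatever idle barriers are declared.

*Proof.* Only one thread accesses $a$ in each round, which gives validity. The limit of $b$ equals the number of threads, so $b$ is never crowded.

Suppose there is a proof. The total resource is determined by the state $q$ of $b$. At a release, mutual exclusion therefore determines the transition from $q$, and precision determines the parts $u_1(q),u_2(q)$ surrendered by its two moves. For each $q$, fix one redistribution among the postconditions, and use it every time.

By (D1) and (D2), the shares of $b$ in $u_1(q)$ and $u_2(q)$ are positive and partition $\Omega$. So each thread surrenders its entire share of $b$, and that share determines its move.

Consider the triple consisting of $q$ and thread 1's shares of $b$ and $a$. Its value in one round determines its value in the next. It takes finitely many values, since thread 1's share of $a$ is $\Omega$ when the round number is a power of two and $\emptyset$ otherwise. So the set of powers of two would be eventually periodic, which it is not. ∎

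**Proposition 8.2 (the pool).** Some valid program without `new` has no proof with a balanced environment in which $I=\mathsf{emp}$.

*Proof.* Take one cell $a$ and three clusters of three threads. Cluster $i\in\{1,2,3\}$ has one thread that calls $b$ and then $g_i$. For each $j\neq i$, it also has a thread that calls $g_i$, then calls $d_{ij}=d_{ji}$, and then writes $a$ if $i<j$. The limits are $2$ for $b$ and $d_{ij}$, and $3$ for $g_i$.

Only two clusters can pass $b$. Hence at most one write occurs, and the program is valid.

Any two clusters can reach a write while the third takes no step. The third keeps its initial resources in that run, so it initially holds no share of $a$. This applies to all three clusters, contradicting (Init). ∎

**Proposition 8.3 (the idle barrier).** Theorem 5.2(2) fails if $\Gamma$ may define only the barriers that the program calls.

*Proof.* Consider `[x] := 1; barrier b` in parallel with `barrier b; [x] := 2`, where $n_b=2$. Let $P$ say that the heap has one cell, at an arbitrary address $a$, and that $x=a$ in both threads. This is valid and uncrowded.

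Thread 2 initially holds no share of $a$. By (D2) it surrenders all its share of $b$, so its part $f$ in (C2) is empty. There are finitely many moves, so it uses the same move $(U,V)$ for two addresses $a\ne a'$.

The run for $a$ yields some $u'\models V$ that does not contain $a'$. By (C2), the thread with $x=a'$ must be safe with $u'$. This contradicts (C3). ∎

**Proposition 8.4 (observing the allocator).** If a program may both allocate and compare addresses, some valid specification has no proof with any balanced environment.

*Proof.* Let the heap consist of $a$, and let $p\ne a$ be an address constant. Let two threads each run

`x := new 0; if x = p then [a] := 1 else skip`.

At most one of them obtains $p$, so the program is valid. But each can reach the store alone, without a release. Both must therefore hold the full share of $a$ initially. ∎

Several questions remain. We treat partial correctness with static barriers, as [HG12] does. Our assertions are semantic and need not lie in the fragment that HIP/SLEEK can check. We have not determined how far condition 2 of Definition 2.1 can be weakened. When more than $n_b$ threads take turns at $b$, our construction uses (D3) in place of mutual exclusion, and we do not know whether this is necessary.

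## 9. Related Work

The closest work is that of Hobor and Gherghina [HG12]. They prove soundness for precise definitions, propose the token property, and check that property in their tool. Theorem 5.2(1) justifies the substitution. They also suggest quantifying over a whole pre/post pair, and Lemma 7.3 shows that an idle barrier already provides this. Le, Chin and Teo [LCT13] verify the correct synchronization of static and dynamic barriers using bounded permissions.

For locks, Gotsman, Berdine and Cook [GBC11] and Vafeiadis [Vaf11] showed that precision can be dropped in the absence of the conjunction rule. Our soundness proof adapts that idea, and $\mathsf{Safe}$ is in the style of Vafeiadis's safety predicate.

Owicki [Owi76] proved completeness for shared-variable programs using auxiliary variables. Condition (1) is a separation-logic version of the cooperation test and global invariant of Apt, Francez and de Roever [AFR80]. Kojima and Igarashi [KI13] proved relative completeness of a Hoare logic for lockstep GPU programs, with assertions about all threads at once.

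More recently, Hostert et al. [H+26] proved completeness for Iris-based program logics, and Zhang, Gregersen and Tassarotti [ZGT26] proved logical atomicity complete for linearizability. These results use invariants and ghost state. Our §7.7 follows the same general plan of keeping a reachable configuration in an invariant, with shares in place of ghost variables. That plan is unavailable for Theorem 5.2(2), where there is no invariant and every resource belongs to a thread.

The determinism of race-free barrier programs is well known. It underlies GPUVerify [B+12] and the analysis of named barriers by Sharma, Bauer and Aiken [SBA15], and §7.3 is a version of that argument. Tree shares are due to Dockins, Hobor and Appel [DHA09], and their atomless Boolean algebra was studied by Le, Hobor and Lin [LHL16]. We know of no earlier use of shares to encode causal order in a completeness proof.

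## 10. Conclusion

The barrier logic remains sound when precise definitions are replaced by token definitions, and the replacement makes it strictly stronger. For address-blind programs it then proves exactly the valid, uncrowded specifications, with one automaton state per barrier. Adding a pool extends this to all their valid specifications. In both cases the history that a proof needs is carried by shares of a barrier that is never called.

## References

[AFR80] K. R. Apt, N. Francez, W.-P. de Roever. A proof system for communicating sequential processes. *ACM TOPLAS* 2(3), 1980.

[B+12] A. Betts, N. Chong, A. F. Donaldson, S. Qadeer, P. Thomson. GPUVerify: a verifier for GPU kernels. OOPSLA 2012.

[Coo78] S. A. Cook. Soundness and completeness of an axiom system for program verification. *SIAM J. Comput.* 7(1), 1978.

[DHA09] R. Dockins, A. Hobor, A. W. Appel. A fresh look at separation algebras and share accounting. APLAS 2009.

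[GBC11] A. Gotsman, J. Berdine, B. Cook. Precision and the conjunction rule in concurrent separation logic. MFPS 2011.

[H+26] J. Hostert et al. Completeness of Iris-based program logics. 2026.

[HG12] A. Hobor, C. Gherghina. Barriers in concurrent separation logic: now with tool support! *LMCS* 8(2:2), 2012. arXiv:1203.6412.

[KI13] K. Kojima, A. Igarashi. A Hoare logic for SIMT programs. APLAS 2013.

[LCT13] D.-K. Le, W.-N. Chin, Y.-M. Teo. Verification of static and dynamic barrier synchronization using bounded permissions. ICFEM 2013.

[LHL16] X.-B. Le, A. Hobor, A. W. Lin. Decidability and complexity of tree share formulas. FSTTCS 2016.

[Owi76] S. Owicki. A consistent and complete deductive system for the verification of parallel programs. STOC 1976.

[SBA15] R. Sharma, M. Bauer, A. Aiken. Verification of producer-consumer synchronization in GPU programs. PLDI 2015.

[Vaf11] V. Vafeiadis. Concurrent separation logic and operational semantics. MFPS 2011.

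[ZGT26] Z. Zhang, S. O. Gregersen, J. Tassarotti. Completeness of logical atomicity for linearizability in concurrent separation logic. arXiv:2607.11435, 2026.
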